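\documentclass[10pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nC}{\mathbb{C}}
\newcommand{\nP}{\mathbb{P}}
\newcommand{\nZ}{\mathbb{Z}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Generic rank of $2\times2\times b\times c$ and $3\times b\times c$ tensors]
{On the generic rank of $2\times 2\times b\times c$ and $3\times b\times c$ tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the defective secant varieties of the Segre varieties $\nP^1\times\nP^1\times\nP^{b-1}\times\nP^{c-1}$ and $\nP^2\times\nP^{b-1}\times\nP^{c-1}$ for all $b$ and $c$. This proves the conjecture of Abo-Ottaviani-Peterson for these two families and determines the generic rank of the corresponding tensors. The proof uses semistable bundles on an elliptic curve and needs no computer calculation.
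\end{abstract}

\maketitle

\section{Introduction}

\noindent All varieties and vector spaces in this paper are complex. Let $Y\subseteq\nP^r$ be a nondegenerate projective variety of dimension $n$. Its $k$-th secant variety $\sigma_k(Y)$ is the closure of the union of the linear spaces spanned by $k$ points of $Y$. Counting parameters gives $\dim\sigma_k(Y)\leq\min\{k(n+1)-1,r\}$, and $\sigma_k(Y)$ is called {\em defective} if the inequality is strict. When $Y$ is a Segre variety, the least $k$ with $\sigma_k(Y)=\nP^r$ is the rank of a general tensor of the given format, called the {\em generic rank}. For the role of this number in complexity theory, see \cite[Chapter 20]{BCS}.

The defective Veronese varieties were classified by Alexander-Hirschowitz \cite{AH}. For Segre varieties with at least three factors, Abo-Ottaviani-Peterson \cite{AOP} proposed that the only defective ones are the unbalanced varieties, in which one factor is much larger than the others, together with
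$$\nP^2\times\nP^{2m}\times\nP^{2m},\qquad \nP^2\times\nP^3\times\nP^3,\qquad \nP^1\times\nP^1\times\nP^m\times\nP^m.$$
Friedland \cite{Fri} conjectured the resulting formula for the generic rank of tensors with three factors. The list has been confirmed for $\nP^m\times\nP^m\times\nP^m$ by Lickteig \cite{Lic}, for products of lines by Catalisano-Geramita-Gimigliano \cite{CGG11}, and for $k\leq6$ in \cite{AOP}. There is also much numerical evidence \cite{Fri,VVM}. A general theorem of Blomenhofer-Casarotti \cite{BC} gives the expected dimension when $k$ differs from $(r+1)/(n+1)$ by at least $n+1$.

The purpose of this paper is to settle the conjecture for the two families
$$\nP^1\times\nP^1\times\nP^{b-1}\times\nP^{c-1}\qquad\text{and}\qquad\nP^2\times\nP^{b-1}\times\nP^{c-1},$$
which contain every balanced variety on the list. In these families $(r+1)/(n+1)<n+1$, so the theorem of \cite{BC} says nothing about the proper secant varieties. The closest earlier results are those of Strassen \cite{Str}, who found the generic rank for the format $3\times b\times b$ and for formats satisfying certain divisibility conditions, and those of \cite{AOP} on the formats $2\times2\times b\times b$ and $3\times4\times4$ and on the unbalanced range (see also \cite{CGG02}).

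We treat the two families together. Let $X\subseteq\nP^{a-1}$ be either the plane $\nP^2$, with $a=3$, or the quadric surface $\nP^1\times\nP^1$, with $a=4$.

\begin{theorem}\label{thm:main}
Let $2\leq b\leq c$ and let $Y=X\times\nP^{b-1}\times\nP^{c-1}\subseteq\nP^{abc-1}$ be the Segre embedding. Then
$$\dim\sigma_k(Y)=\min\{k(b+c+1),\,abc\}-1$$
for every $k\geq1$, with exactly the following exceptions:
\begin{enumerate}
\item $(a-1)b\leq k<\min\{c,ab\}$;
\item $a=3$, $b=c$ is odd, and $k=(3b-1)/2$;
\item $a=3$, $b=c=4$, and $k=5$;
\item $a=4$, $b=c$, and $k=2b-1$.
\end{enumerate}
\end{theorem}

Case (1) is the unbalanced range. That $\sigma_k(Y)$ is defective is proved in \cite{Str} for case (2) and in \cite{AOP} for cases (3) and (4), and we quote these facts. What is new is that there are no other exceptions.

The proof uses the splitting method of \cite{Str}, \cite{BCS} and \cite{AOP}, which replaces a statement about tangent spaces by two statements in smaller formats. The difficulty is that the two pieces must both have too few conditions or both have too many, and in arbitrarily large formats one meets statements that cannot be split in this way. We choose the splittings by means of Farey fractions. Apart from a few families, the statements where the process stops are either elementary or amount to the vanishing of the sections of a tensor product of semistable bundles on an elliptic curve in $X$. The remaining families are handled by letting two points collide before splitting.

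The theorem determines the generic rank in both families.

\begin{corollary}\label{cor:22}
Let $2\leq b\leq c$. The generic rank of $2\times2\times b\times c$ tensors is $\lceil 4bc/(b+c+1)\rceil$ if $c<3b$, and is $\min\{c,4b\}$ if $c\geq3b$.
\end{corollary}

The second corollary is Friedland's conjecture for all formats whose smallest dimension is three.

\begin{corollary}\label{cor:3}
Let $2\leq b\leq c$. The generic rank of $3\times b\times c$ tensors is $\min\{c,3b\}$ if $c\geq2b$. If $c<2b$ it is $\lceil 3bc/(b+c+1)\rceil$, unless $b=c$ is odd, in which case it is $(3b+1)/2$.
\end{corollary}

We do not prove the conjecture for other Segre varieties. The argument needs $X$ to be a surface, for the reason given in Remark \ref{rmk:limit}.

\bigskip
Section 2 introduces the configurations of linear spaces used in the induction, together with two ways to degenerate them. Section 3 relates these configurations to vector bundles on an elliptic curve. Section 4 carries out the induction and deduces the results stated above.

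\bigskip
\noindent{\bf Convention.} We write $\nP(W)$ for the space of lines in a vector space $W$. The surface $X$ lies in $\nP(A)$, where $\dim A=a$, and $\widehat X\subseteq A$ is the cone over $X$ with the origin removed. For $x\in\widehat X$, the tangent space to $\widehat X$ at $x$ is a three-dimensional subspace $T_x\subseteq A$. A vector in $\nZ^2$ is {\em primitive} if its coordinates are coprime.

\section{Configurations of tangent spaces}

\noindent The class of tangent spaces to a Segre variety is not preserved by degeneration, so we begin by enlarging it. In this section and the next, $B$ and $C$ are vector spaces of dimensions $b,c\geq1$, and we do not assume $b\leq c$. Every statement has a counterpart with $B$ and $C$ interchanged, which we use freely.

\subsection{Clusters and shapes}$ $
\medskip

Let $x\in\widehat X$ and $\xi\in T_x\setminus\nC x$, and let $U\subseteq B$ and $V\subseteq C$ be subspaces of dimensions $u$ and $v$. Define subspaces of $A\ot B\ot C$ by
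\begin{align*}
K^0(x,\xi;U,V)&=x\ot U\ot C+x\ot B\ot V+\xi\ot U\ot V,\\
K^1(x,\xi;U,V)&=x\ot U\ot C+x\ot B\ot V+T_x\ot U\ot V.
\end{align*}
We call $K^\epsilon(x,\xi;U,V)$ a {\em cluster of type} $(u,v,\epsilon)$. Its dimension is $uc+vb+\epsilon uv$. When $uv=0$ the two definitions agree, and we take $\epsilon=0$. The clusters of type $(1,1,1)$ are the affine tangent spaces to $X\times\nP(B)\times\nP(C)$. We call this type {\em full}.

\begin{definition}
A {\em shape} $\Lambda$ of format $(b,c)$ is a finite list of types $(u_i,v_i,\epsilon_i)$ with $u_i\leq b$ and $v_i\leq c$, called its {\em members}. A {\em configuration} of shape $\Lambda$ is a list of clusters of these types. We say that $\Lambda$ is {\em independent} if the sum of the clusters in a general configuration is direct, and {\em spanning} if this sum is $A\ot B\ot C$. We say that $\Lambda$ is {\em simple} if $u_i,v_i\leq1$ for all $i$.
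\end{definition}

The configurations of a given shape are parameterized by an irreducible variety. By semicontinuity, one configuration is enough to show that a shape is independent or spanning. By the Terracini lemma, $\sigma_k(Y)$ has the expected dimension if and only if the shape consisting of $k$ full members is independent or spanning.

To a shape $\Lambda$ we attach the numbers
$$s=\sum u_i,\qquad q=\sum v_i,\qquad j=\sum\epsilon_iu_iv_i.$$
Put $e=(b,s)$ and $f=(c,q)$. We say that $\Lambda$ {\em belongs to} the pair $(e,f)$ and has {\em weight} $j$. The weight of a simple shape is the number of its full members. Consider the symmetric bilinear form on $\nZ^2$ given by
$$\Delta(e,f)=abc-sc-qb.$$
The dimensions of the clusters in a configuration add up to $abc-\Delta(e,f)+j$. This suggests the following definition.

\begin{definition}
Let $e=(b,s)$ and $f=(c,q)$, with $b,c\geq1$ and $s,q\geq0$. The pair $(e,f)$ is {\em good} if every simple shape of weight $j$ belonging to it is independent when $j\leq\Delta(e,f)$, and is spanning when $j\geq\Delta(e,f)$.
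\end{definition}

\begin{lemma}\label{lm:base}
If $f=(1,1)$, then $(e,f)$ is good for every $e$.
\end{lemma}

\begin{proof}
Exactly one member of the shape has $v=1$. Each of the other nonzero clusters is spanned by a general vector $x\ot y\in A\ot B$, with $x\in\widehat X$. Such vectors span $A\ot B$, so each of them raises the dimension of the sum by one until the whole space is reached.
\end{proof}

\subsection{Splitting and collision}$ $
\medskip

The first lemma extends \cite[Theorems 3.4 and 3.5]{AOP} to clusters.

\begin{lemma}[{\bf Splitting}]\label{lm:split}
Let $\Lambda=\{(u_i,v_i,\epsilon_i)\}$ be a shape of format $(b,c)$. Write $b=b'+b''$ with $b',b''\geq1$, and $u_i=u_i'+u_i''$ with $0\leq u_i'\leq b'$ and $0\leq u_i''\leq b''$. Consider the shapes $\Lambda'=\{(u_i',v_i,\epsilon_i)\}$ and $\Lambda''=\{(u_i'',v_i,\epsilon_i)\}$, of formats $(b',c)$ and $(b'',c)$. If both are independent, so is $\Lambda$. If both are spanning, so is $\Lambda$.
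\end{lemma}

\begin{proof}
Write $B=B'\oplus B''$. Choose $x_i$, $\xi_i$, $V_i$, $U_i'\subseteq B'$ and $U_i''\subseteq B''$ generally, and put $U_i=U_i'\oplus U_i''$. Then $K^{\epsilon_i}(x_i,\xi_i;U_i,V_i)$ is the direct sum of the cluster defined by $U_i'$ in $A\ot B'\ot C$ and the cluster defined by $U_i''$ in $A\ot B''\ot C$. The configurations obtained in the two summands are general ones of shapes $\Lambda'$ and $\Lambda''$.
\end{proof}

For a member with $u_i=1$, we say that it is {\em sent to} $B'$ if $u_i'=1$ and to $B''$ otherwise.

\begin{lemma}\label{lm:sign}
Let $e=e'+e''$, where $e'=(b',s')$ and $e''=(b'',s'')$, and suppose that $(e',f)$ and $(e'',f)$ are good. Put $\Delta'=\Delta(e',f)$ and $\Delta''=\Delta(e'',f)$. If
$$\Delta'\geq0,\qquad\Delta''\geq0,\qquad(\Delta'-s')(\Delta''-s'')\geq0,$$
then $(e,f)$ is good.
\end{lemma}

\begin{proof}
A simple shape of weight $j$ belonging to $(e,f)$ has $s$ members with $u=1$, and $j$ of them are full. Whenever $j=j'+j''$ with $0\leq j'\leq s'$ and $0\leq j''\leq s''$, it can be split into simple shapes of weights $j'$ and $j''$ belonging to $(e',f)$ and $(e'',f)$. Put $\Delta=\Delta'+\Delta''$.

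If $j\leq\Delta$, the sign condition gives
$$j\leq\min\{\Delta,s\}=\min\{\Delta',s'\}+\min\{\Delta'',s''\}.$$
So we can take $j'\leq\Delta'$ and $j''\leq\Delta''$, and both shapes are independent. If $j\geq\Delta$, then $\Delta\leq s$, and the sign condition gives $\Delta'\leq s'$ and $\Delta''\leq s''$. So we can take $j'\geq\Delta'$ and $j''\geq\Delta''$, and both shapes are spanning.
\end{proof}

We shall also meet shapes that are simple except for one member with $u=2$ and $v\leq1$. We call it the {\em double member}.

\begin{lemma}\label{lm:separate}
Let $\Lambda$ be such a shape, belonging to $(e,f)$ and of weight $\Delta(e,f)$. Let $e=e_1+e_2$, where $e_i=(b_i,s_i)$ and the pairs $(e_i,f)$ are good, and put $d_i=\Delta(e_i,f)$. Then $\Lambda$ is spanning in each of the following cases:
\begin{enumerate}
\item the double member has type $(2,1,1)$, and $1\leq d_i\leq s_i$ for $i=1,2$;
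\item the double member has $\epsilon=0$, and $0\leq d_i\leq s_i-1$ for $i=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lm:split}, writing $2=1+1$ for the double member. Of the $s-2$ members with $u=1$, send $s_i-1$ to the $i$-th summand. Among these, include $d_i-1$ full members in case (1) and $d_i$ full members in case (2). The inequalities show that this is possible. The $i$-th shape is then simple, belongs to $(e_i,f)$ and has weight $d_i$. Hence it is spanning.
\end{proof}

Double members arise from collisions. Colliding double points is a familiar technique for secant varieties; see for instance \cite{GO}. We let only the components in $X$ collide, and this has the effect of moving one unit of weight from one summand to the other.

\begin{lemma}[{\bf Collision}]\label{lm:collide}
Let $C=C'\oplus C''$, let $z'\in C'$ and $z''\in C''$ be nonzero, and let $U\subseteq B$ have dimension two. The direct sum of the clusters
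$$K^1(x,\xi;U,\nC z')\subseteq A\ot B\ot C'\quad\text{and}\quad K^0(x,\xi;U,\nC z'')\subseteq A\ot B\ot C''$$
lies in the closure, in the Grassmannian, of the set of direct sums of two full clusters in $A\ot B\ot C$.
\end{lemma}

\begin{proof}
Write $U=\langle y_1,y_2\rangle$, $V=\langle z',z''\rangle$ and $T_x=\langle x,\xi,\eta\rangle$. Take an arc $x(\tau)$ in $\widehat X$ with $x(0)=x$ and derivative $\xi$ at $0$, and put $z=z'+\lambda z''$ with $\lambda\neq0$. The sum of the tangent spaces at $x\ot y_1\ot z'$ and $x(\tau)\ot y_2\ot z$ contains
$$(x(\tau)-x)\ot y_1\ot z\quad\text{and}\quad(x(\tau)-x)\ot y_2\ot z'.$$
Its limit as $\tau\to0$ therefore contains $\xi\ot y_1\ot z$ and $\xi\ot y_2\ot z'$, as well as the tangent spaces at $x\ot y_1\ot z'$ and $x\ot y_2\ot z$. So it contains
$$K^0(x,\xi;U,V)\oplus\langle\eta\ot y_1\ot z',\ \eta\ot y_2\ot z\rangle.$$
This space has dimension $2(b+c+1)$. Hence it equals the limit, and the sum is direct for general $\tau$. Letting $\lambda\to0$ we obtain $K^0(x,\xi;U,V)\oplus(\eta\ot U\ot z')$, which is the space in the statement.
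\end{proof}

\section{Vector bundles on an elliptic curve}

\noindent We now treat pairs with $\Delta(e,f)\leq0$. Fix a smooth curve $\Gamma\subseteq X$, a cubic if $X=\nP^2$ and a curve of bidegree $(2,2)$ if $X=\nP^1\times\nP^1$. It has genus one and spans $\nP(A)$, and $H=\sO_\Gamma(1)$ has degree $a$.

We use three standard facts. There are semistable bundles on $\Gamma$ of every rank and degree (\cite{Ati}, see also \cite{Tu}). Semistability is an open condition in families \cite[Proposition 2.3.1]{HL}. In characteristic zero, the tensor product of two semistable bundles is semistable \cite[Theorem 3.1.4]{HL}.

\subsection{Elementary modifications}$ $
\medskip

Given distinct points $t_i\in\Gamma$ and subspaces $U_i\subseteq B$ of dimensions $u_i$, define a bundle $E$ by the exact sequence
\begin{equation}\label{eq:mod}
0\longrightarrow E\longrightarrow B^*\ot\sO_\Gamma\longrightarrow\bigoplus_iU_i^*\ot\nC_{t_i}\longrightarrow0.
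\end{equation}
It has rank $b$ and degree $-\sum u_i$. We say that the sequence $(u_i)$ is {\em semistable in rank $b$} if $E$ is semistable for some choice of the $t_i$ and $U_i$, and hence for a general choice. Entries equal to zero play no role.

\begin{lemma}\label{lm:ss}
\begin{enumerate}
\item The sequence consisting of $s$ ones is semistable in rank $b$ if $s\geq b$.
\item The sequence $(2,1,1,1)$ is semistable in ranks two and three.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $s=b$, take $E=\bigoplus\sO_\Gamma(-t_i)$. If $s>b$, let $G$ be a semistable bundle of rank $b$ and degree $s$. For every point $t$ the bundle $G(-t)$ is semistable of positive slope, so $H^1(G(-t))=0$. Thus $G$ is globally generated. By the Bertini theorem for degeneracy loci, a general map $B\ot\sO_\Gamma\to G$ is injective and its determinant has $s$ simple zeros. The dual map exhibits $E=G^*$ in the form (\ref{eq:mod}).

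(2) Let $U_0$ be the subspace of dimension two. In rank two we have $E=E_0(-t_0)$, where $E_0$ is defined by the sequence $(1,1,1)$, and (1) applies.

In rank three, $U_0,\ldots,U_3$ give a general line and three general points in the plane $\nP(B)$, and $E$ has slope $-5/3$. Let $S\subseteq E$ be a subbundle and let $\bar S$ be its saturation in $B^*\ot\sO_\Gamma$. Put $\delta=-\deg\bar S$. The line bundle $\det\bar S^*$ is globally generated, so $\delta=0$ or $\delta\geq2$. We have
$$\deg S=-\delta-\sum_{i=0}^3\operatorname{rank}\big(\bar S|_{t_i}\to U_i^*\big).$$

Suppose that $S$ has rank one. If $\delta=0$, then $\bar S$ is generated by a constant linear form, which vanishes on at most two of the four subspaces. So $\deg S\leq-2$ whatever the value of $\delta$.

Suppose that $S$ has rank two. Then $\bar S|_t=y(t)^\perp$ for a morphism $y:\Gamma\to\nP(B)$ with $\deg y^*\sO(1)=\delta$. Thus $\deg S=-\delta-5+m$, where $m$ is the number of indices with $y(t_i)\in\nP(U_i)$. If $\delta=0$, then $y$ is constant and $m\leq1$. If $\delta=2$, then the image of $y$ is a line and $m\leq3$. If $\delta\geq3$, then $m\leq4$. In each case $\deg S\leq-4$. Hence $E$ is stable.
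\end{proof}

\subsection{A spanning criterion}$ $
\medskip

The vanishing used in the next proof is a genus one analogue of Hirschowitz's theorem on tensor products of general bundles (see \cite{RT}).

\begin{proposition}\label{p:elliptic}
Let $\Lambda=\{(u_i,v_i,\epsilon_i)\}$ be a shape belonging to a pair $(e,f)$ with $\Delta(e,f)\leq0$. If $(u_i)$ is semistable in rank $b$ and $(v_i)$ is semistable in rank $c$, then $\Lambda$ is spanning.
\end{proposition}

\begin{proof}
Choose $t_i\in\Gamma$, $U_i\subseteq B$ and $V_i\subseteq C$ generally. Let $E\subseteq B^*\ot\sO_\Gamma$ and $F\subseteq C^*\ot\sO_\Gamma$ be the bundles defined as in (\ref{eq:mod}). Then $E\ot F$ is semistable, and
$$\deg(E\ot F\ot H')=abc-sc-qb=\Delta(e,f)$$
for every line bundle $H'$ of degree $a$. If this number is negative, then $H^0(E\ot F\ot H')=0$. If it is zero, a nonzero section makes the dual of $H'$ one of the finitely many Jordan-H\"older factors of $E\ot F$. So in both cases $H^0(E\ot F\ot H')=0$ for general $H'$. Every line bundle of degree $a$ is the pullback of $H$ by a translation of $\Gamma$. After moving all the $t_i$ by one translation, we may therefore assume that
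$$H^0(E\ot F\ot H)=0.$$

Let $\tau$ be a local coordinate at $t_i$, and let $x(\tau)$ be a local lift of $\Gamma$ to $\widehat X$. Let $x_i$ and $\xi_i$ be its value and its derivative at $\tau=0$. Suppose that $\varphi\in(A\ot B\ot C)^*$ vanishes on all the clusters $K^0(x_i,\xi_i;U_i,V_i)$. Since $\Gamma$ spans $\nP(A)$, we may regard $\varphi$ as a section of $B^*\ot C^*\ot H$, and it is enough to show that this section lies in $E\ot F\ot H$.

This is a local question at each $t_i$. Choose bases $\{y_l\}$ of $B$ and $\{z_m\}$ of $C$ that begin with bases of $U_i$ and $V_i$, and put $\varphi_{lm}(\tau)=\varphi(x(\tau)\ot y_l\ot z_m)$. The section lies in $E\ot F\ot H$ near $t_i$ if and only if $\varphi_{lm}$ is divisible by $\tau$ when $l\leq u_i$ or $m\leq v_i$, and by $\tau^2$ when both inequalities hold. These conditions say exactly that $\varphi$ vanishes on $K^0(x_i,\xi_i;U_i,V_i)$. Thus $\varphi=0$. As $K^0\subseteq K^1$, the shape $\Lambda$ is spanning.
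\end{proof}

\section{Dimensions of secant varieties}

\noindent In this section we show that a large class of pairs is good, and then deduce Theorem \ref{thm:main}. We keep the notation $e=(b,s)$ and $f=(c,q)$, with primes attached to the coordinates in the obvious way.

\subsection{Admissible pairs}

\begin{definition}
A pair $(e,f)$ with $b,c\geq1$ is {\em admissible} if $2s\geq ab$ and $q\geq c$.
\end{definition}

Let $f=(c,q)$ be primitive with $c\geq2$. There is a unique decomposition $f=f'+f''$ with
$$c',c''\geq1\qquad\text{and}\qquad c'q-q'c=1.$$
We call it the {\em Farey decomposition} of $f$. Both parts are primitive, and $q'/c'<q/c<q''/c''$. For every $e=(b,s)$ one computes
\begin{equation}\label{eq:farey}
c\,\Delta(e,f')=c'\Delta(e,f)+b,\qquad c\,\Delta(e,f'')=c''\Delta(e,f)-b.
\end{equation}
The Farey decomposition $e=e'+e''$ is defined in the same way. We have
\begin{equation}\label{eq:adm}
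c(q'-c')=c'(q-c)-1,\qquad b(2s'-ab')=b'(2s-ab)-2.
\end{equation}
Let $(e,f)$ be admissible. The first identity shows that $(e,f')$ and $(e,f'')$ are admissible if $q>c$. The second shows that $(e',f)$ and $(e'',f)$ are admissible if $2s>ab$, because its right side is then larger than $-b$.

\begin{lemma}\label{lm:step}
Let $f=f'+f''$ be a Farey decomposition such that $(e,f')$ and $(e,f'')$ are good. Put $\Delta=\Delta(e,f)$. Assume that $\Delta>0$, and that $c\geq b$ or $\Delta\geq b$. Then $(e,f)$ is good, unless
\begin{equation}\label{eq:stuck}
c'(\Delta-q)\geq c-b-1\qquad\text{and}\qquad c''(\Delta-q)\leq b+1-c.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{eq:farey}), the integers $\Delta'=\Delta(e,f')$ and $\Delta''=\Delta(e,f'')$ are larger than $-1$, and
$$c(\Delta'-q')=c'(\Delta-q)+b+1,\qquad c(\Delta''-q'')=c''(\Delta-q)-b-1.$$
If $\Delta'-q'$ is negative, so is $\Delta''-q''$. Hence Lemma \ref{lm:sign} applies unless $\Delta'-q'\geq1$ and $\Delta''-q''\leq-1$. These two inequalities are (\ref{eq:stuck}).
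\end{proof}

\begin{theorem}\label{thm:good}
Every admissible pair is good.
\end{theorem}

\begin{proof}
We use induction on $b+c$, and write $\Delta=\Delta(e,f)$. If $\Delta\leq0$, every simple shape belonging to $(e,f)$ is spanning, by Lemma \ref{lm:ss}(1) and Proposition \ref{p:elliptic}. When $j=\Delta=0$ it is also independent, by counting dimensions. So assume $\Delta>0$. Since $2s\geq ab$, this gives
\begin{equation}\label{eq:small}
2q<ac.
\end{equation}
If $c=1$, then $q=1$ and Lemma \ref{lm:base} applies. If $e$ or $f$ is not primitive, write it as a sum of two positive multiples of a primitive vector and apply Lemma \ref{lm:sign}.

From now on $e$ and $f$ are primitive and $c\geq2$, so that $q>c$. By induction, the pairs $(e,f')$ and $(e,f'')$ given by the Farey decomposition are good. If $b\geq2$, the same holds for $(e',f)$ and $(e'',f)$ unless $2s=ab$, that is, unless $a=3$ and $e=(2,3)$. This exception does not occur when $b\geq c$, since then $c=2$ and $2<q<3$ by (\ref{eq:small}). We distinguish four cases.

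\medskip
\noindent{\em Case 1: $|b-c|\geq2$.} If $c\geq b+2$, the two inequalities (\ref{eq:stuck}) contradict each other, and Lemma \ref{lm:step} applies. If $b\geq c+2$, apply the lemma to the decomposition of $e$.

\medskip
\noindent{\em Case 2: $b=c$.} Apply Lemma \ref{lm:step} to both decompositions. The pair is good unless $|\Delta-q|\leq1$ and $|\Delta-s|\leq1$. Suppose that these hold. We have $\Delta=mb$, where $m=ab-s-q\geq1$. Both $s$ and $q$ are prime to $b$, and $s>q$ by (\ref{eq:small}). Hence $s=mb+1$ and $q=mb-1$, so $m=(a-2m)b$. Then $2m<a\leq4$, which forces $m=1$ and $b=1$, a contradiction.

\medskip
\noindent{\em Case 3: $b=c+1$.} By Lemma \ref{lm:step} for $e$, we may assume $\Delta=s$. This is equivalent to $s+q=ac$. Then $\Delta\geq b$ and $\Delta-q=2s-ac\geq a\geq3$. So the second inequality in (\ref{eq:stuck}) fails, and Lemma \ref{lm:step} applies to $f$.

\medskip
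\noindent{\em Case 4: $c=b+1$.} By Lemma \ref{lm:step} for $f$, we may assume $\Delta=q$. This is equivalent to $s+q=ab$. Since $s\geq2$ and $q\geq3$, we have $b\geq2$. Also $2s-ab=s-q$ is positive, since otherwise $e=(2,3)$ and $q=3=c$. As $\Delta>c$, Lemma \ref{lm:step} for $e$ shows that the pair is good unless $b'(s-q)\leq2$. Assume this inequality. By (\ref{eq:adm}), $b(2s'-ab')$ is $0$ or $-1$, so $2s'=ab'$ and $b'(s-q)=2$. Thus
$$e'=(2,3)\ \text{ if }a=3,\qquad e'=(1,2)\ \text{ if }a=4.$$
In particular $s'=b'+1$, and $\Delta(e',(c_0,q_0))=s'c_0-b'q_0$ for every $(c_0,q_0)\in\nZ^2$. From (\ref{eq:farey}), with $e$ and $f$ interchanged, we get $\Delta(e',f)=s'+1$ and $\Delta(e'',f)\geq0$. Since $s>q$, it follows that
\begin{equation}\label{eq:rows}
0\leq\Delta(e'',f)=q-s'-1\leq s''-2.
\end{equation}

A simple shape of weight $j\leq q-1$ can be split into shapes of weights $j'\leq s'$ and $j''\leq\Delta(e'',f)$ belonging to $(e',f)$ and $(e'',f)$. So it is independent. There remains the shape with $q$ full members and $s-q$ members of type $(1,0,0)$. Its weight is $\Delta$, so it is enough to show that it is spanning.

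Write $C=C'\oplus C''$ according to the Farey decomposition of $f$. Degenerate two of the full clusters as in Lemma \ref{lm:collide}. Send $q'-1$ of the other full members to $C'$, and the remaining $q''-1$ to $C''$. The configuration then decomposes as in the proof of Lemma \ref{lm:split}, and by semicontinuity it suffices to show that the following two shapes are spanning:
\begin{itemize}
\item $\Lambda'$, belonging to $(e,f')$, with a double member of type $(2,1,1)$ and $q'-1$ full members;
\item $\Lambda''$, belonging to $(e,f'')$, with a double member of type $(2,1,0)$ and $q''-1$ full members.
\end{itemize}
In both, all other members have type $(1,0,0)$. By (\ref{eq:farey}) we have $\Delta(e,f')=q'+1$ and $\Delta(e,f'')=q''-1$, and these are the weights of $\Lambda'$ and $\Lambda''$. Put
$$\alpha'=\Delta(e',f'),\quad\alpha''=\Delta(e',f''),\quad\beta'=\Delta(e'',f'),\quad\beta''=\Delta(e'',f'').$$
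Formula (\ref{eq:farey}) shows that $\alpha'$, $\alpha''$ and $\beta'$ are positive and that $\beta''>-1$. We also have $\alpha'+\alpha''=s'+1$ and $\beta'+\beta''=\Delta(e'',f)$. By (\ref{eq:rows}), it follows that
$$1\leq\alpha',\alpha''\leq s',\qquad1\leq\beta'\leq s''-2,\qquad0\leq\beta''\leq s''-2.$$
Lemma \ref{lm:separate}(1) now shows that $\Lambda'$ is spanning. If $\alpha''\leq s'-1$, Lemma \ref{lm:separate}(2) shows that $\Lambda''$ is spanning.

Suppose finally that $\alpha''=s'$, so that $\alpha'=1$. Then (\ref{eq:farey}) gives $c=(s'+1)c'+b'$. The vector $f-(s'+1)f'$ has first coordinate $b'$ and is killed by $\Delta(e',\cdot)$, so it equals $e'$. Put $g=f'+e'$. Since $\Delta(e',e')=0$ and $\Delta(e'',e')=-1$, we obtain
$$f''=(s'-1)f'+g,\qquad\Delta(e',f')=\Delta(e',g)=1,\qquad\Delta(e'',f')=q',\qquad\Delta(e'',g)=q'-1.$$
Note also that $b''=(s'+1)c'-1\geq2$ and $q''=s'q'+s'$.

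Split $\Lambda''$ along $e=e'+e''$, sending $s'$ full members to $B'$ and everything else, including the whole double member, to $B''$. The first shape is simple of weight $s'=\Delta(e',f'')$, so it is spanning. In the second, the members with $v=1$ are $s'q'-1$ full members, the double member, and $s'$ members of type $(0,1,0)$. Split it further along $f''=f'+\cdots+f'+g$. Send $q'$ full members to each of the $s'-1$ summands corresponding to $f'$, and the remaining members with $v=1$ to the last summand. Each resulting shape belongs to $(e'',h)$ with $h\in\{f',g\}$, has weight $d=\Delta(e'',h)$, and has a double member with $\epsilon=0$. We show that each of them is spanning.

If $d\geq1$, apply Lemma \ref{lm:separate}(2) with $e_1=e'$ and $e_2=e''-e'=(b_2,s_2)$. Here $b_2\geq s'-b'=1$ and $2s_2-ab_2=2s-ab>0$. So $(e_1,h)$ and $(e_2,h)$ are admissible, and they are good by induction. We have $d_1=1\leq s'-1$ and $0\leq d_2=d-1\leq q'-1$, while
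$$s_2\geq q+1-2s'=(s'+1)q'+1-s'\geq q'+1.$$
Thus the lemma applies. If $d=0$, then $h=g$ and $f'=(1,1)$. In this case $e''=(3,5)$ if $a=3$, and $e''=(2,5)$ if $a=4$. The nonzero $u_i$ form the sequence $(2,1,1,1)$, and the shape is spanning by Lemma \ref{lm:ss} and Proposition \ref{p:elliptic}.
\end{proof}

\subsection{Classification of defective secant varieties}$ $
\medskip

\noindent We return to the variety $Y=X\times\nP(B)\times\nP(C)$, with $2\leq b\leq c$.

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Let $\Lambda_k$ be the shape consisting of $k$ full members. If $\Lambda_k$ is independent, so is $\Lambda_l$ for every $l\leq k$.

Suppose first that $k\leq c$. Take general points $x_i\ot y_i\ot z_i$ and extend $z_1,\ldots,z_k$ to a basis of $C$. The sum of the tangent spaces is the direct sum of its intersections with the spaces $A\ot B\ot z_l$. For $l>k$, this intersection is spanned by the $k$ general vectors $x_i\ot y_i$. For $l\leq k$, it is spanned by an affine tangent space to $X\times\nP(B)$, of dimension $b+2$, and $k-1$ such vectors. Hence
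\begin{equation}\label{eq:flat}
\dim\sigma_k(Y)+1=k\min\{ab,\,b+k+1\}+(c-k)\min\{ab,\,k\}.
\end{equation}
This equals $k(b+c+1)$ if $k<(a-1)b$, and $abc$ if $k\geq ab$. For $(a-1)b\leq k<ab$ it equals $abc-(ab-k)(c-k)$ and is less than $k(b+c+1)$. So for $k\leq c$, the secant variety is defective exactly in case (1).

Now let $k>c$. If $2k\geq ab$, the pair $((b,k),(c,k))$ is admissible, and $\Lambda_k$ is independent or spanning by Theorem \ref{thm:good}. Assume $2k<ab$. We show that $\Lambda_k$ is independent outside cases (2), (3) and (4). By adding members of type $(1,0,0)$, enlarge $\Lambda_k$ to a simple shape of weight $k$ belonging to the admissible pair $e=(b,\lceil ab/2\rceil)$, $f=(c,k)$. By Theorem \ref{thm:good}, it is independent provided that
$$\Delta(e,f)-k=c\lfloor ab/2\rfloor-k(b+1)\geq0.$$
This holds if $c\geq b+1$. It also holds if $a=4$, $c=b$ and $k\leq2b-2$.

It remains to consider $a=3$ and $b=c<k<3b/2$. If $b$ is odd, it suffices to treat $k=3(b-1)/2$. Split $B$ into summands of dimensions $b-1$ and $1$, and send all members to the first. The first shape belongs to the admissible pair $((b-1,k),(b,k))$, for which $\Delta=k$, so it is independent. The second corresponds to $k\leq3b$ general vectors $x_i\ot z_i$ in $A\ot C$, so it is independent as well.

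If $b=2$ there is no $k$ in the range, and if $b=4$ the only one is $k=5$. Let $b\geq6$ be even. It suffices to treat $k=3b/2-1$. For an odd number $m$, put $w_m=(m,(3m-1)/2)$. Write $b=b_1+b_2$, where $b_1$ and $b_2$ are odd and differ by at most two. Then $b/2-1\leq b_i\leq b-3$ and $(b,k)=w_{b_1}+w_{b_2}$. Set
$$j_{12}=j_{21}=\frac b2-1,\qquad j_{ii}=\frac{3b_i-1}2-\frac b2+1.$$
These numbers are nonnegative, the $i$-th row and the $i$-th column of the matrix $(j_{il})$ both add up to $(3b_i-1)/2$, and $j_{il}\leq(b_i+b_l)/2-1$ for all $i$ and $l$. Splitting first $B$ and then $C$, we reduce $\Lambda_k$ to four simple shapes of weights $j_{il}$ belonging to the pairs $(w_{b_i},w_{b_l})$. None has a member of type $(1,1,0)$. They are independent by Lemma \ref{lm:odd} below.

Finally, $\sigma_k(Y)$ is defective in case (2) by \cite{Str}, and in cases (3) and (4) by \cite{AOP}.
\end{proof}

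\begin{lemma}\label{lm:odd}
Let $a=3$ and let $m$ and $l$ be odd positive integers. Let $\Lambda$ be a simple shape belonging to $(w_m,w_l)$, with no member of type $(1,1,0)$ and of weight $j\leq(m+l)/2-1$. Then $\Lambda$ is independent.
\end{lemma}

\begin{proof}
We use induction on $m+l$. If $m=l=1$, then $j=0$ and the configuration consists of two general lines through the origin in $A$. Otherwise we may assume that $m\geq l$ and $m\geq3$. We have $w_m=(2,3)+w_{m-2}$, and
$$j-1\leq m-2\leq(3(m-2)-1)/2.$$
So $\Lambda$ can be split into shapes of weights $j'=\min\{j,1\}$ and $j-j'$ belonging to $((2,3),w_l)$ and $(w_{m-2},w_l)$. The first pair is admissible and has $\Delta=1$, so the first shape is independent by Theorem \ref{thm:good}. The second is independent by induction.
\end{proof}

\begin{proof}[{\bf Proof of Corollaries \ref{cor:22} and \ref{cor:3}}]
If $c\geq(a-1)b$, formula (\ref{eq:flat}) shows that $\sigma_k(Y)$ first fills the ambient space at $k=\min\{c,ab\}$. If $c<(a-1)b$, case (1) of Theorem \ref{thm:main} does not occur. Put $k_0=\lceil abc/(b+c+1)\rceil$. In cases (3) and (4) the exceptional value of $k$ is $k_0-1$, and in case (2) it is $k_0$. Hence the generic rank is $k_0$, except that it is $k_0+1=(3b+1)/2$ when $a=3$ and $b=c$ is odd.
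\end{proof}

\begin{remark}\label{rmk:limit}
The hypothesis $\dim X=2$ enters through the equality $\dim K^1-\dim K^0=uv$. It makes each full member contribute one to the weight, so that the weight can be divided freely in Lemma \ref{lm:sign}. For $X$ of larger dimension, a full member contributes $\dim X-1$, and the Farey decompositions need not respect the resulting congruences.
\end{remark}

\begin{thebibliography}{CGG11}

\bibitem[AH95]{AH} J. Alexander and A. Hirschowitz, {\em Polynomial interpolation in several variables}, J. Algebraic Geom. 4 (1995), 201--222.

\bibitem[AOP09]{AOP} H. Abo, G. Ottaviani and C. Peterson, {\em Induction for secant varieties of Segre varieties}, Trans. Amer. Math. Soc. 361 (2009), 767--792.

\bibitem[Ati57]{Ati} M. F. Atiyah, {\em Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) 7 (1957), 414--452.

\bibitem[BC23]{BC} A. Taveira Blomenhofer and A. Casarotti, {\em Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

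\bibitem[BCS97]{BCS} P. B\"urgisser, M. Clausen and M. A. Shokrollahi, {\em Algebraic complexity theory}, Grundlehren Math. Wiss. 315, Springer, 1997.

\bibitem[CGG02]{CGG02} M. V. Catalisano, A. V. Geramita and A. Gimigliano, {\em Ranks of tensors, secant varieties of Segre varieties and fat points}, Linear Algebra Appl. 355 (2002), 263--285; erratum, 367 (2003), 347--348.

\bibitem[CGG11]{CGG11} M. V. Catalisano, A. V. Geramita and A. Gimigliano, {\em Secant varieties of $\nP^1\times\cdots\times\nP^1$ ($n$-times) are not defective for $n\geq5$}, J. Algebraic Geom. 20 (2011), 295--327.

\bibitem[Fri12]{Fri} S. Friedland, {\em On the generic and typical ranks of 3-tensors}, Linear Algebra Appl. 436 (2012), 478--497.

\bibitem[GO22]{GO} F. Galuppi and A. Oneto, {\em Secant non-defectivity via collisions of fat points}, Adv. Math. 409 (2022); arXiv:2104.02522.

\bibitem[HL10]{HL} D. Huybrechts and M. Lehn, {\em The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

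\bibitem[Lic85]{Lic} T. Lickteig, {\em Typical tensorial rank}, Linear Algebra Appl. 69 (1985), 95--120.

\bibitem[RT99]{RT} B. Russo and M. Teixidor i Bigas, {\em On a conjecture of Lange}, J. Algebraic Geom. 8 (1999), 483--496.

\bibitem[Str83]{Str} V. Strassen, {\em Rank and optimal computation of generic tensors}, Linear Algebra Appl. 52/53 (1983), 645--685.

\bibitem[Tu93]{Tu} L. W. Tu, {\em Semistable bundles over an elliptic curve}, Adv. Math. 98 (1993), 1--26.

\bibitem[VVM15]{VVM} N. Vannieuwenhoven, R. Vandebril and K. Meerbergen, {\em A randomized algorithm for testing nonsingularity of structured matrices with an application to asserting nondefectivity of Segre varieties}, IMA J. Numer. Anal. 35 (2015), 289--324.

\end{thebibliography}

\end{document}
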